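\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\sing}{\mathfrak s}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On Euler products among the Kohnen--Skoruppa series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

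\begin{abstract}
Kohnen and Skoruppa attached a Dirichlet series to two Siegel cusp forms of degree two,
and expressed it by spinor zeta functions when one of the forms lies in the Maass space.
The remaining case was left open, and was later treated by numerical computation in weights up to $30$.
We prove in every weight that in this case the series is never an Euler product,
and that it is not a linear combination of spinor zeta functions unless it is zero.
We also characterize the Ikeda lifts: a cusp form of degree $n\ge2$ and weight at least $n+2$
is an Ikeda lift if and only if the series formed from the Petersson norms of its
Fourier--Jacobi coefficients is an Euler product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Rankin convolution of two elliptic Hecke eigenforms is an Euler product.
In~\cite{KS} Kohnen and Skoruppa introduced an analogous series $D_{F,G}(s)$ for Siegel cusp forms
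$F$, $G$ of degree two, with Petersson products of Fourier--Jacobi coefficients
in place of products of Fourier coefficients.
They proved that it has a functional equation of the same shape as the spinor zeta function.
They also proved that it is a constant multiple of the spinor zeta function of $F$
if $F$ is an eigenform and $G$ lies in the Maass space.
This left the problem whether $D_{F,G}(s)$ is related to spinor zeta functions,
or has an Euler product at all, when both forms are orthogonal to the Maass space.
Ryan, Skoruppa and Str\"omberg~\cite{RSS} gave a negative answer for the eigenforms
of weights $20,22,\dots,30$ by a rigorous numerical computation.
We know of no earlier result for general weight.

Yamazaki~\cite{Ya} extended the series and its functional equation to all degrees.
Katsurada and Kawamura~\cite{KK} showed that $D_{F,F}(s)$ is an Euler product
if $F$ is one of the lifts constructed by Ikeda~\cite{Ik}.
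So in higher degree the problem is whether any other cusp form has this property.

We obtain three results:
\begin{enumerate}
\item in degree two and in every weight, the series of two forms orthogonal to the Maass space
is neither an Euler product nor a non-zero linear combination of spinor zeta functions
(Theorem~\ref{thm:two} and Corollary~\ref{cor:two}),
\item in every degree and weight, if $D_{F,F}(s)$ is a finite linear combination of arbitrary Euler products,
then the Arthur parameters occurring in $F$ have a very special shape (Theorem~\ref{thm:general}),
\item the theorem of Katsurada and Kawamura has a converse (Corollary~\ref{cor:ikeda}).
\end{enumerate}

Several of our tools have a history.
The action of Hecke operators on Fourier--Jacobi coefficients through index-shift maps
was studied by Gritsenko~\cite{Gr}.
Twists of $D_{F,G}(s)$ and its coefficients in arithmetic progressions were studied by
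Kohnen, Krieg and Sengupta~\cite{KKS} and by B\"ocherer, Bruinier and Kohnen~\cite{BBK},
and forms with level by Horie~\cite{Ho}.
The main new step for~(1) is an identity which exchanges the condition $p\mid m$ on the index
with the Hecke operator at $p$ on Jacobi forms (Proposition~\ref{prop:fe}).
It resembles the reciprocity formulas of Blomer and Khan~\cite{BK}.
For~(2) we determine the possible Euler factors from mean values of the coefficients,
and show that the resulting Euler product has too many zeros.

\subsection{}
We now state the theorems.
Let $n\ge2$, let $\Gamma_n=\Sp_n(\Z)\subset\SL_{2n}(\Z)$,
and let $S_k(\Gamma_n)$ be the space of Siegel cusp forms of weight $k$.
A form $F\in S_k(\Gamma_n)$ has the expansion
\[
 F\left(\begin{pmatrix}\tau&z\\{}^tz&\omega\end{pmatrix}\right)
 =\sum_{m\ge1}\phi_m(\tau,z)e^{2\pi im\omega},
\]
where $\phi_m$ is a Jacobi cusp form of weight $k$, index $m$ and degree $n-1$.
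If $G\in S_k(\Gamma_n)$ has the coefficients $\psi_m$, then
\[
 D_{F,G}(s):=\zeta(2s-2k+2n)\sum_{m\ge1}\langle\phi_m,\psi_m\rangle m^{-s}.
\]
We call a Dirichlet series an \emph{Euler product} if its sequence of coefficients is a non-zero constant
times a multiplicative function. No condition is imposed on the Euler factors.

First let $n=2$. We write $S_k^\perp$ for the orthogonal complement of the Maass space in $S_k(\Gamma_2)$.
An \emph{$L$-function of spinor type} is an Euler product $Z(s)$, convergent in a half-plane, such that
\begin{itemize}
\item each Euler factor is a rational function of $p^{-s}$,
\item $Z(s)$ extends to a meromorphic function of finite order with finitely many poles,
\item $(2\pi)^{-2s}\Gamma(s)\Gamma(s-k+2)Z(s)$ is invariant up to sign under $s\mapsto2k-2-s$.
\end{itemize}
The spinor zeta functions of the Hecke eigenforms of weight $k$, cuspidal or not,
are examples (cf.~\cite{An}).

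\begin{theorem}\label{thm:two}
Let $D(s)$ be a finite sum of series $D_{F,G}(s)$ with $F,G\in S_k^\perp$.
Then $D(s)$ is not an Euler product.
If $D(s)$ is a finite linear combination of $L$-functions of spinor type, then $D(s)=0$.
\end{theorem}

\begin{cor}\label{cor:two}
Let $F,G\in S_k(\Gamma_2)$, and let $F'$, $G'$ be their orthogonal projections to $S_k^\perp$.
Then $D_{F,G}(s)$ is a linear combination of spinor zeta functions of eigenforms of weight $k$
if and only if $D_{F',G'}(s)=0$.
For $F=G$ this holds if and only if $F$ lies in the Maass space.
\end{cor}

Next let $n\ge2$ be arbitrary.
By Arthur's classification, the standard $L$-function of a Hecke eigenform $F\in S_k(\Gamma_n)$ has a unique factorization
\begin{equation}\label{eq:arthur}
 L(s,F,\mathrm{st})=\prod_i\prod_{j=0}^{b_i-1}L\Bigl(s+\frac{b_i-1}2-j,\pi_i\Bigr),
\end{equation}
where $\pi_i$ is a self-dual cuspidal automorphic representation of $\PGL_{d_i}$
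(see Section~\ref{ss:arthur}). We put
\[
 d(F):=\sum_id_i.
\]
If all $b_i$ are $1$, then $d(F)=2n+1$.
If $n$ and $k$ are even and $F$ is an Ikeda lift of a normalized eigenform $h\in S_{2k-n}(\Gamma_1)$, then $d(F)=3$.

\begin{theorem}\label{thm:general}
Let $F\in S_k(\Gamma_n)$. If $D_{F,F}(s)$ is a finite linear combination of Euler products,
then $F$ is a sum of Hecke eigenforms $F_j$ with $d(F_j)=3$.
\end{theorem}

\begin{cor}\label{cor:ikeda}
Let $k\ge n+2$, and let $F\in S_k(\Gamma_n)$ be non-zero.
\begin{enumerate}
\item If $D_{F,F}(s)$ is a finite linear combination of Euler products,
then $n$ and $k$ are even and $F$ is a linear combination of Ikeda lifts.
\item The series $D_{F,F}(s)$ is an Euler product if and only if $F$ is an Ikeda lift of a Hecke eigenform.
\end{enumerate}
\end{cor}

The ``if'' part of~(2) is the formula of~\cite{KK}: for $k\ge n+2$ and an Ikeda lift $F$ of $h$,
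\begin{equation}\label{eq:kk}
 D_{F,F}(s)=\langle\phi_1,\phi_1\rangle\,\zeta(s-k+1)\zeta(s-k+n)L(s,h).
\end{equation}

Two points remain undecided.
We do not know whether $D_{F,G}(s)$ can vanish identically for two orthogonal eigenforms in $S_k^\perp$;
by~\cite{RSS} it does not in even weights $k\le30$.
For $k\le n+1$ we prove only the necessary condition of Theorem~\ref{thm:general}.

\vspace{3mm}

Section~\ref{sec:prelim} fixes the notation and collects the facts which we quote.
In Section~\ref{sec:shift} we study the index-shift maps in degree two,
and in Section~\ref{sec:two} we prove Theorem~\ref{thm:two} and Corollary~\ref{cor:two}.
These two sections do not use Arthur's classification.
In Section~\ref{sec:mean} we compute mean values of the Petersson norms,
and in Section~\ref{sec:ikeda} we prove Theorem~\ref{thm:general} and Corollary~\ref{cor:ikeda}.

\section{Hecke eigenforms and multiplicative functions}\label{sec:prelim}

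\subsection{Symbols}
The letter $p$ always denotes a prime.
A superscript $M$ on an $L$-function means that the Euler factors at $p\mid M$ are removed.

The group $\GSp_n^+(\R)$, with similitude $\nu$, acts on row vectors in $\R^{2n}$.
We put $e=(0,\dots,0,1)$ and choose the sign of the standard symplectic form so that $\{x,e\}=x_n$.
The Jacobi group $\Gamma_n^J$ is the stabilizer of $e$ in $\Gamma_n$.
For $g=\left(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right)\in\GSp_n^+(\R)$ we set
\[
 (F|g)(Z):=\nu(g)^{nk/2}\det(CZ+D)^{-k}F(g\cdot Z),\qquad F^\sharp(g):=(F|g)(i1_n).
\]
For $Z=\left(\begin{smallmatrix}\tau&z\\{}^tz&\omega\end{smallmatrix}\right)$
we put $\hgt(Z):=\im\omega-{}^t(\im z)(\im\tau)^{-1}(\im z)$.
Then $|eg|^2=\nu(g)/\hgt(g\cdot i1_n)$.

It is convenient to shift the variable $s$. We put
\[
 a_{F,G}(m):=m^{1-k}\langle\phi_m,\psi_m\rangle,\qquad
 R(F,G):=\sum_{m\ge1}a_{F,G}(m)m^{-s},
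\]
so that $D_{F,G}(s+k-1)=\zeta(2s+2n-2)R(F,G)$.
Thus $D_{F,G}$ is an Euler product, or a finite linear combination of Euler products,
if and only if $R(F,G)$ is.
We use the same notation if $F$ and $G$ are $\Gamma_n^J$-invariant linear combinations
of translates of cusp forms by $\GSp_n^+(\Q)$.
Integration in the coordinates $\tau$, $z$, $\re\omega$, $\hgt(Z)$ gives, for $\re s>1$,
\begin{equation}\label{eq:unfold}
 \int_{\Gamma_n^J\backslash\Sp_n(\R)}F^\sharp(g)\overline{G^\sharp(g)}\,|eg|^{-2(s+n-1)}\,dg
 =c_{n,k}(4\pi)^{-s}\Gamma(s+k-1)R(F,G)
\end{equation}
with a constant $c_{n,k}>0$ (cf.~\cite{KS}, \cite{Ya}).

\subsection{The standard $L$-functions}\label{ss:arthur}
We use Arthur's theorem~\cite{Ar} in the form given in~\cite[Chapters 6 and 8]{CL}.
The results on which~\cite{Ar} was conditional are supplied in~\cite{AGIKMS} and~\cite{HD}.

Let $F\in S_k(\Gamma_n)$ be a Hecke eigenform.
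The representations $\pi_i$ in~\eqref{eq:arthur} are unramified at all primes,
and~\eqref{eq:arthur} holds for each Euler factor, so that $\sum d_ib_i=2n+1$.
The representation $\pi_i$ is symplectic if $b_i$ is even, and orthogonal if $b_i$ is odd.
The corresponding identity at infinity is
\begin{equation}\label{eq:inf}
 \{0,\pm(k-1),\dots,\pm(k-n)\}
 =\bigcup_i\Bigl\{w+\frac{b_i-1}2-j\ \Bigm|\ 0\le j<b_i\Bigr\}
\end{equation}
as multisets, where $w$ runs over the $d_i$ entries of the infinitesimal character of $\pi_i$.

Since $d_i$ is even whenever $b_i$ is even, the number $d(F)$ is odd.
The value $d(F)=1$ gives the Satake parameters of the trivial representation,
and does not occur for a cusp form. So either $d(F)=3$ or $d(F)\ge5$.

We need the following facts on $L(s,\pi_i)$.
Its Satake parameters $\beta$ at $p$ satisfy $|\beta|\le p^{1/2-\epsilon}$,
with $0<\epsilon<\frac12$ depending only on $n$~\cite{LRS}.
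Its Euler product converges absolutely for $\re s>1$~\cite{JS2}.
It is entire unless it is $\zeta(s)$.
Its non-trivial zeros lie in $0<\re s<1$~\cite{JS1},
and the number of those with $|s|\le T$ is
\begin{equation}\label{eq:zeros}
 \frac{d_i}{\pi}T\log T+O(T)
\end{equation}
(see~\cite[Theorem 5.8]{IK}).

\subsection{Separation of multiplicative functions}
For multiplicative functions we write $f\sim f'$ if, for all but finitely many $p$,
we have $f(p^j)=f'(p^j)$ for all $j$.
The next lemma is a form of the linear independence theorem of
Kaczorowski, Molteni and Perelli~\cite{KMP}.

\begin{lemma}\label{lem:sep}
Let $f_1,\dots,f_r$ be multiplicative functions and let $l\ge1$.
There are a multiple $M>1$ of $l$ and a finitely supported function $u$
on the integers $q\mid M^\infty$ prime to $l$ with the following properties.
The sum $\sum_qu(q)f_i(q)$ is $1$ if $f_i\sim f_1$, and is $0$ otherwise.
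Every function $a=\sum c_if_i$ satisfies
\[
 \sum_qu(q)\,a(lqm)=\Bigl(\sum_{f_i\sim f_1}c_if_i(l)\Bigr)f_1(m)\qquad\text{for }(m,M)=1.
\]
\end{lemma}
\begin{proof}
Take a multiple $N>1$ of $l$ such that all $f_i\sim f_1$ agree on the integers prime to $N$.
For the indices $i$ with $f_i\not\sim f_1$, take pairwise coprime prime powers $q_i$, prime to $N$,
with $f_i(q_i)\ne f_1(q_i)$.
For multiplicative $f$, expand
\[
 \prod_{f_i\not\sim f_1}\frac{f(q_i)-f_i(q_i)}{f_1(q_i)-f_i(q_i)}=\sum_qu(q)f(q).
\]
This function $u$ and $M=N\prod q_i$ have the required properties.
\end{proof}

\section{Index-shift maps in degree two}\label{sec:shift}

In this section $n=2$ and $p$ is fixed.
We show that the part of $\phi_{mp^j}$ which belongs to a given elliptic newform decreases quickly with $j$.

\subsection{Definition of the maps $U$ and $V$}\label{ss:UV}
Let $J_m$ be the space of Jacobi cusp forms of weight $k$ and index $m$.
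We identify $\phi\in J_m$ with the function $\phi(\tau,z)e^{2\pi im\omega}$, and put
\[
 (\phi,\psi):=m^{-k}\langle\phi,\psi\rangle,\qquad \|\phi\|^2:=(\phi,\phi).
\]
Let $\J$ be the orthogonal direct sum of the spaces $J_m$, $m\ge1$.

Let $\mathcal P$ be the group of all $g\in\GSp_2^+(\Q)$ with $eg=de$ for some $d>0$.
Such an element multiplies both $\hgt(Z)$ and the index of a Jacobi form by $\nu(g)d^{-2}$.
The translates $\phi|g$ are Jacobi cusp forms on subgroups of finite index in $\Gamma_2^J$,
and we extend $(\,,\,)$ to them by dividing by the index of the subgroup.
Forms with different $m$ are orthogonal.
The mean value of $\phi\overline\psi\det(\im Z)^k$ on the set $\hgt(Z)=y$
is a constant times $(my)^ke^{-4\pi my}(\phi,\psi)$.
Hence $\mathcal P$ acts unitarily.

Let $\Pi$ be the average over $\Gamma_2^J$, which is the orthogonal projection to $\J$.
For $g\in\mathcal P$ and $\phi\in\J$ we put $[g]\phi:=\Pi(\phi|g)$.
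This is the average of the translates of $\phi$ over $\Gamma_2^J\backslash\Gamma_2^Jg\Gamma_2^J$,
and the adjoint of $[g]$ is $[g^{-1}]$.
We use the elements
\[
 g_V=\diag(p,p,1,1),\quad g_U=\diag(1,p,1,p^{-1}),\quad g_T=\diag(p,1,p^{-1},1).
\]
The double cosets of $g_V$, $g_V^{-1}$, $g_U$, $g_U^{-1}$, $g_T$ consist of
\begin{equation}\label{eq:cosets}
 p+1,\quad p^3+p^2,\quad1,\quad p^4,\quad p^3+p^2
\end{equation}
cosets, respectively. We define
\[
 V:=(p+1)p^{-1/2}[g_V]:J_m\to J_{mp},\qquad U:=[g_U]:J_m\to J_{mp^2}.
\]
In the notation of~\cite[\S4]{EZ} these are $p^{1/2}V_p$ and $p^kU_p$.
For $p\nmid m$ the operator $T(p):=p^{1/2}(p+1)[g_T]$ on $J_m$ is $p^{3/2-k}$ times the Hecke operator $T_p$ of~\cite{EZ}.
We denote by $\delta$ the projection of $\J$ to the sum of the $J_m$ with $p\mid m$.

By Skoruppa and Zagier~\cite{SZ} there is an orthogonal decomposition $J_m=\bigoplus_hJ_m^h$.
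Here $h$ runs over normalized newforms of weight $2k-2$ and trivial character, whose level $N_h$ divides $m$.
The space $J_m^h$ is spanned by the images of $J_{N_h}^h$ under products of the commuting maps $U$ and $V$ for the various primes.
For $p\nmid m$ the operator $T(p)$ acts on $J_m^h$ by the normalized Hecke eigenvalue $\lambda_h(p)$,
and $|\lambda_h(p)|\le2$ by Deligne's theorem.
We write $\phi^h$ for the component of $\phi$ in $J_m^h$.
The maps $U$, $V$ and their adjoints commute with $\phi\mapsto\phi^h$.

\subsection{Relations among the index-shift maps}

\begin{lemma}\label{lem:rel}
We have $U^*U=1$, $U^*V=V^*$ and
\[
 V^*V=(1+p^{-1})(1+p[g_T]).
\]
In particular, $V^*V=1+p^{-1}+p^{-1/2}T(p)$ on $J_m$ if $p\nmid m$.
\end{lemma}
\begin{proof}
The map $U\phi=\phi|g_U$ is an isometry.
We have $V\phi=p^{-1/2}\sum_\gamma\phi|g_V\gamma$, where $\gamma$ runs over $\Gamma_0(p)\backslash\SL_2(\Z)$
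and $\SL_2(\Z)$ is embedded in $\Gamma_2^J$.
The element $g_U$ commutes with $\SL_2(\Z)$, and $g_Vg_U^{-1}$ is conjugate to $pg_V^{-1}$ under $\SL_2(\Z)$.
This gives $U^*V=V^*$.
Finally,
\[
 V^*V\phi=(1+p^{-1})\sum_\gamma\Pi(\phi|g_V\gamma g_V^{-1}).
\]
The element $g_V\gamma g_V^{-1}$ lies in $\SL_2(\Z)$ for the trivial coset,
and in $\SL_2(\Z)g_T\SL_2(\Z)$ for the other $p$ cosets.
\end{proof}

\begin{lemma}\label{lem:comm}
If $p\ge5$ and $y\in\J$ satisfies $U^*y=0$, then
\[
 \tfrac14\|y\|^2\le\|Vy\|^2-\|V^*y\|^2\le4\|y\|^2.
\]
\end{lemma}
\begin{proof}
We may assume $y\in J_m$.
If $p\nmid m$, then $V^*y=0$, and by Lemma~\ref{lem:rel} the eigenvalues of $V^*V$ on $J_m$
lie between $(1-p^{-1/2})^2$ and $(1+p^{-1/2})^2$. This proves the lemma in that case.

Let $p\mid m$. Let $H\subset\Gamma_2^J$ be the integral Heisenberg group.
We use coordinates $(\lambda,\mu,\kappa)$, where $z$ is sent to $z+\lambda\tau+\mu$ and $\kappa$ is central.
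The group $H'=g_V^{-1}Hg_V$ is given by $\lambda\in\Z$ and $\mu,\kappa\in p^{-1}\Z$.
Let $H''$ be its conjugate under $\SL_2(\Z)$ with the roles of $\lambda$ and $\mu$ exchanged.
Let $\Pi'$ and $\Pi''$ be the averages over $H'$ and $H''$.
Since $\SL_2(\Z)$ normalizes $H$, we have
\[
 VV^*y=(1+p^{-1})\sum_{\gamma\in\Gamma^0(p)\backslash\SL_2(\Z)}\Pi\,\Pi'(y|g_V^{-1}\gamma g_V).
\]
The trivial coset contributes $\Pi\,\Pi'y$.
For the other cosets, $\varepsilon=g_V^{-1}\gamma g_V$ is a matrix
$\left(\begin{smallmatrix}a&b/p\\pc&d\end{smallmatrix}\right)$ with $p\nmid b$.
The function $y|\varepsilon$ is fixed by $\varepsilon^{-1}H\varepsilon\subset H'$,
and by the centre of $H'$ because $p\mid m$.
As $\Z^2\varepsilon+\Z^2=\Z\times p^{-1}\Z$, its average over $H'$ equals its average over $H$.
So each of these $p$ cosets contributes $[g_T]y$. With Lemma~\ref{lem:rel} we get
\begin{equation}\label{eq:comm}
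 \|Vy\|^2-\|V^*y\|^2=(1+p^{-1})\bigl(\|y\|^2-\|\Pi'y\|^2\bigr).
\end{equation}

We have $\|\Pi'y\|=\|\Pi''y\|$.
The commutator of $(j/p,0,0)$ and $(0,1/p,0)$ acts on functions of index $m$ by $\exp(\pm4\pi imj/p^2)$.
If $p^2\mid m$, this is trivial, and $\Pi'\Pi''y=UU^*y=0$.
If $p^2\nmid m$, it is non-trivial for $p\nmid j$, and so $\Pi'\Pi''\Pi'=p^{-1}\Pi'$ on functions of index $m$.
In both cases $|(\Pi'y,\Pi''y)|\le p^{-1/2}\|\Pi'y\|^2$. Therefore
\[
 2\|\Pi'y\|^2=(y,\Pi'y+\Pi''y)\le(2+2p^{-1/2})^{1/2}\|y\|\,\|\Pi'y\|.
\]
Thus $\|\Pi'y\|^2\le\frac12(1+p^{-1/2})\|y\|^2$, and the lemma follows from~\eqref{eq:comm}.
\end{proof}

\begin{lemma}\label{lem:old}
Let $p\ge5$. The operator norm of $V$ on $\J$ is at most $4$, and
\[
 \|x\|\le8\|V^*x\|+33\|U^*x\|\qquad\text{for }x\in V\J+U\J.
\]
\end{lemma}
\begin{proof}
Put $\mathcal N=\ker U^*$. Then $\J$ is the orthogonal sum of the spaces $U^b\mathcal N$, $b\ge0$.
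The map $V_+:=(1-UU^*)V=V-UV^*$ preserves $\mathcal N$.
So does $V^*$, and on $\mathcal N$ it is the adjoint of $V_+$.
For $y\in\mathcal N$ we have $\|V_+y\|^2=\|Vy\|^2-\|V^*y\|^2$.
Hence $\frac14\le V_+^*V_+\le4$ on $\mathcal N$ by Lemma~\ref{lem:comm}.
The formula $VU^by=U^bV_+y+U^{b+1}V_+^*y$ now gives $\|V\|\le4$.

An element $x\in V\J+U\J$ can be written as $x=V_+y+Uz$ with $y\in\mathcal N$ and $z=U^*x$.
Since $V^*U=V$, we have $V^*x=V_+^*V_+y+Vz$.
So $\|y\|\le4\|V^*x\|+16\|z\|$, while $\|x\|\le2\|y\|+\|z\|$.
\end{proof}

\subsection{Relations among Fourier--Jacobi coefficients}
We let the operators above act termwise on Fourier--Jacobi expansions.
Let $F\in S_k(\Gamma_2)$ be a Hecke eigenform.
Let $\lambda_F$ and $\mu_F$ be the traces of its unitarily normalized Satake parameter at $p$
in the spin representation and in the five-dimensional representation. They are real.
If $F\in S_k^\perp$, then $|\lambda_F|\le4$ and $|\mu_F|\le5$ by Weissauer's theorem~\cite{We}.
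The following relations are essentially those of Gritsenko~\cite{Gr}.

\begin{prop}\label{prop:hecke}
We have
\begin{align*}
 \lambda_FF&=p^{-1}VF+pV^*F,\\
 \mu_FF&=p^{-2}UF+p^2U^*F+(V^*V-1-p^{-1}+p^{-1}\delta)F.
\end{align*}
\end{prop}
\begin{proof}
The double cosets $\Gamma_2g_V\Gamma_2$ and $\Gamma_2g_T\Gamma_2$ consist of
$p^3+p^2+p+1$ and $p^4+p^3+p^2+p$ cosets.
The sums of the translates of $F$ over these cosets are $p^{3/2}\lambda_FF$ and $(p^2\mu_F-1)F$.

The first double coset contains $g_V$ and $pg_V^{-1}$.
The second contains $g_U$, $g_U^{-1}$, $g_T$ and the translations $\omega\mapsto\omega+j/p$ for $0<j<p$.
These elements lie in distinct double cosets of $\Gamma_2^J$, and $\Gamma_2\cap\mathcal P=\Gamma_2^J$.
By~\eqref{eq:cosets} they account for all cosets. So the two sums are
\[
 (p^{1/2}V+p^{5/2}V^*)F\quad\text{and}\quad\bigl(U+p^4U^*+(p^3+p^2)[g_T]+p\delta-1\bigr)F.
\]
It remains to express $[g_T]$ by Lemma~\ref{lem:rel}.
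\end{proof}

\begin{prop}\label{prop:decay}
There is an absolute constant $C_1$ such that, for every eigenform $F\in S_k^\perp$, every newform $h$,
and every prime $p\ge5$ with $p\nmid mN_h$,
\[
 \|\phi_{mp^j}^h\|\le(C_1/p)^j\,\|\phi_m^h\|\qquad(j\ge0).
\]
\end{prop}
\begin{proof}
Put $x_j=\phi_{mp^j}^h$, and $x_j=0$ for $j<0$. Let $j\ge1$.
Proposition~\ref{prop:hecke}, Weissauer's bounds and $\|V\|\le4$ give
\[
 \|V^*x_j\|+\|U^*x_j\|\ll\sum_{i=1}^4p^{-i}\|x_{j-i}\|
\]
with an absolute constant.
Since $p\nmid N_h$, we have $x_j\in V\J+U\J$.
By Lemma~\ref{lem:old} the norm $\|x_j\|$ satisfies a bound of the same form.
The proposition follows by induction on $j$.
\end{proof}

\section{The Kohnen--Skoruppa series of degree two}\label{sec:two}

We keep the notation of Section~\ref{sec:shift}. We put $X=p^{-s}$ and
\[
 \gamma(s):=(2\pi)^{-2s}\Gamma(s+1)\Gamma(s+k-1)\zeta(2s+2),\qquad
 \widetilde Z(s):=\frac{\gamma(-s)}{\gamma(s)}Z(-s)
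\]
for any meromorphic function $Z$.
For $F,G\in S_k(\Gamma_2)$ and $R=R(F,G)$, the integral representation of~\cite{KS} shows that $\widetilde R=R$,
and that $\zeta(2s+2)R(s)$ is of finite order with finitely many poles.

\subsection{A functional equation of level $p$}

\begin{prop}\label{prop:fe}
Let $F,G\in S_k(\Gamma_2)$ be Hecke eigenforms. Put
\[
 R=R(F,G),\qquad A=R(\delta F,G),\qquad B=R(V^*VF,G),
\]
and put $S=\mu_F+\mu_G+2+2p^{-1}$ and $\rho=(p^2-X^2)/(p^2+X^2)$.
Then $A$ and $B$ extend meromorphically to $\C$, and
\begin{align*}
 (p^2-1)\rho B&=(p^2X^2-1)\widetilde A-p(1+X^{-2})\rho A\\
 &\quad+\Bigl(X^{-2}+p^2-p-pX^2+p(p-1)\frac{p-X^2}{p^2+X^2}\,S\Bigr)R.
\end{align*}
\end{prop}
\begin{proof}
Put $W=p\delta+U$ and $C=R(WF,WG)$.
Up to constants, $VF$ and $WF$ are the two paramodular oldforms of level $p$ attached to $F$ in~\cite{RS}.
We describe them by lattices.

Call a lattice $L\subset\R^4$ \emph{modular} if $L=\Z^4g$ with $g\in\GSp_2^+(\R)$,
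and put $F(L):=F^\sharp(g)$.
The dual lattice $L^*$ for $\{\,,\,\}$ is a scalar multiple of $L$, so $F(L^*)=F(L)$.
Let $\Lambda_0=\Z\oplus p\Z\oplus\Z\oplus\Z$, so that $\Lambda_0^*=\Z^3\oplus p^{-1}\Z$.
Let $\mathcal X$ be the orbit of $p^{-1/4}\Lambda_0$ under $\Sp_2(\R)$.
It consists of lattices of covolume one, and it contains $p^{1/4}\Lambda_0^*$.
The map $\Lambda\mapsto\Lambda^*$ is a measure-preserving involution of $\mathcal X$.
For $\Lambda\in\mathcal X$ we put
\[
 F_-(\Lambda):=\sum_{L\subset\Lambda}F(L),\qquad F_+(\Lambda):=\sum_{L\supset\Lambda}F(L),
\]
where $L$ is modular and the inclusion has index $p$.
Then $F_\pm(\Lambda^*)=F_\mp(\Lambda)$.

Each sum has $p+1$ terms.
The modular sublattices of index $p$ in $\Lambda_0$ are $\Z^4g_V\gamma$ with $\gamma\in\Gamma_0(p)\backslash\SL_2(\Z)$.
The modular overlattices are $\Z^4g_U$ and the images of $\Z^4$ under the translations $\omega\mapsto\omega+j/p$, $0\le j<p$.
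Thus at $\Lambda=p^{-1/4}\Lambda_0g$ we have
\[
 F_-(\Lambda)=p^{1/2}(VF)^\sharp(g),\qquad F_+(\Lambda)=(WF)^\sharp(g).
\]

Now consider
\[
 I_\pm(s):=\int_{\mathcal X}F_\pm(\Lambda)\overline{G_\pm(\Lambda)}\,
 \pi^{-s-1}\Gamma(s+1)\sum_{0\ne x\in\Lambda}|x|^{-2s-2}\,d\Lambda.
\]
The functions $F_\pm$, $G_\pm$ are rapidly decreasing.
By the functional equation of the Epstein zeta function,
the $I_\pm$ are meromorphic on $\C$ and $I_-(s)=I_+(-s)$.

The primitive vectors $x\in\Lambda_0$ form two orbits under the paramodular group,
with $\{x,\Lambda_0\}=p\Z$ and $\{x,\Lambda_0\}=\Z$.
Hence the pairs $(\Lambda,x)$ with $x$ primitive in $\Lambda$ form two orbits under $\Sp_2(\R)$.
They are represented by
\[
 (p^{-1/4}\Lambda_0,\ p^{-1/4}e)\quad\text{and}\quad(p^{1/4}\Lambda_0^*,\ p^{-3/4}e).
\]
These two pairs have the same stabilizer, which contains $\Gamma_2^J$ with finite index.
We unfold by~\eqref{eq:unfold} and use $R(VF,VG)=pXB$.
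With a common constant $c>0$ we obtain
\[
 I_-(s)=c\,\gamma(s)X^{-1/2}(p^2XB+pX^{-1}C),\qquad
 I_+(s)=c\,\gamma(s)X^{-1/2}(C+p^3B).
\]
So $B$ and $C$ are meromorphic. The identities $I_\mp(s)=I_\pm(-s)$ read
\begin{equation}\label{eq:BC}
 p^2B+pX^{-2}C=\widetilde C+p^3\widetilde B,\qquad
 C+p^3B=p^2\widetilde B+pX^2\widetilde C.
\end{equation}

Next we express $C$ by $A$, $B$ and $R$. Put $K=R(U^*F,G)+R(F,U^*G)$.
We have $R(F,UG)=p^2X^2R(U^*F,G)$ and $R(UF,G)=p^2X^2R(F,U^*G)$. Hence
\[
 C=p^2A+p^2X^2R+p^3X^2K.
\]
We apply the second relation of Proposition~\ref{prop:hecke} to $F$ and to $G$, and add. This gives
\[
 SR=(p^2+X^2)K+2B+2p^{-1}A.
\]
Eliminating $K$, we find
\[
 C=C_0-\frac{2p^3X^2}{p^2+X^2}B,\qquad
 C_0:=p^2\rho A+p^2X^2R+\frac{p^3X^2}{p^2+X^2}SR.
\]
In particular $A$ is meromorphic. With $b=\rho B$, the equations~\eqref{eq:BC} become
\[
 pX^{-2}C_0-p^2b=\widetilde C_0+p^3\widetilde b,\qquad
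 C_0+p^3b=pX^2\widetilde C_0-p^2\widetilde b.
\]
We add $p$ times the second equation to the first:
\[
 (p^4-p^2)b=(1+p^2X^2)\widetilde C_0-p(1+X^{-2})C_0.
\]
The proposition follows on inserting $C_0$ and using $\widetilde R=R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Let $\{F_j\}$ be a basis of eigenforms of $S_k^\perp$, with Fourier--Jacobi coefficients $\phi_{j,m}$.
We write
\[
 R(s):=\frac{D(s+k-1)}{\zeta(2s+2)}=\sum_{j,j'}c_{jj'}R(F_j,F_{j'})=\sum_{m\ge1}a(m)m^{-s}.
\]
For each $p$, let $A$ and $B$ be the same linear combinations of the series in Proposition~\ref{prop:fe}.
We have $a(m)=\sum_ha_h(m)$, where
\[
 a_h(m):=m\sum_{j,j'}c_{jj'}(\phi_{j,m}^h,\phi_{j',m}^h).
\]

Suppose that $D\ne0$, and that $D$ is an Euler product or a linear combination of $L$-functions of spinor type.
Then
\[
 R=\sum_{i=1}^rc_iZ_i,\qquad Z_i=\sum_{m\ge1}f_i(m)m^{-s}=\prod_pZ_{i,p},
\]
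with multiplicative $f_i$, and with $r=1$ in the first case.
In both cases $\widetilde Z_i=\pm Z_i$, and $\zeta(2s+2)Z_i$ is of finite order with finitely many poles.
Moreover each $Z_{i,p}$ extends to a meromorphic function of $X\in\C^\times$.
In the second case it is rational. In the first case it equals $R/(R-A)$,
which is meromorphic in $s$ and has the period $2\pi i/\log p$.
We derive a contradiction in three steps.

\medskip
\emph{Step 1. Only finitely many of the functions $a_h$ are non-zero.}

Fix $p$. We have $A=\sum_ic_i(1-Z_{i,p}^{-1})Z_i$.
Since $\widetilde Z_i=\pm Z_i$, Proposition~\ref{prop:fe} gives
\begin{equation}\label{eq:B}
 B=\sum_{i=1}^r\beta_i(X)Z_i+\frac{p(p-X^2)}{(p+1)(p^2-X^2)}\sum_{j,j'}c_{jj'}S_{jj'}R(F_j,F_{j'}),
\end{equation}
where the $S_{jj'}$ are constants and the $\beta_i$ are meromorphic on $\C^\times$.
Near $X=0$ each $\beta_i$ is a Laurent series with finite principal part.
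This is clear in the second case.
In the first case~\eqref{eq:B} shows that $\beta_1(p^{-s})$ is an ordinary Dirichlet series for large $\re s$.
As it has the period $2\pi i/\log p$, it is a power series in $X$.

Let $w_1,\dots,w_t$ be the finitely many functions $f_i$ and $a_{F_j,F_{j'}}$. They do not depend on $p$.
For $p\nmid m$, Lemma~\ref{lem:rel} shows that the $m$-th coefficient of $B$ is
\[
 (1+p^{-1})a(m)+p^{-1/2}\sum_h\lambda_h(p)a_h(m).
\]
Comparing coefficients in~\eqref{eq:B}, we find numbers $y_1(p),\dots,y_t(p)$ such that
\[
 \sum_h\lambda_h(p)a_h(m)=\sum_{i=1}^ty_i(p)w_i(m)\qquad\text{whenever }p\nmid m.
\]

Put $w(m)=(w_1(m),\dots,w_t(m))$.
Choose finitely many integers $m_\alpha$ such that the vectors $w(m_\alpha)$ span the same space as all $w(m)$.
For a given $m$ write $w(m)=\sum x_\alpha w(m_\alpha)$. Then
\[
 \sum_h\lambda_h(p)\Bigl(a_h(m)-\sum_\alpha x_\alpha a_h(m_\alpha)\Bigr)=0
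\]
for almost all $p$, and the sum over $h$ is finite.
By Rankin--Selberg theory, $\sum_p\lambda_h(p)\lambda_{h'}(p)p^{-s}$ is unbounded as $s\to1+$ exactly when $h=h'$.
So $a_h(m)=\sum x_\alpha a_h(m_\alpha)$ for every $h$.
Hence $a_h$ is identically zero unless $N_h$ divides one of the $m_\alpha$.

\medskip
\emph{Step 2. One of the functions $f_i$ is small.}

Choose $l$ with $a(l)\ne0$. After renumbering we may assume $\sum_{f_i\sim f_1}c_if_i(l)\ne0$.
By Lemma~\ref{lem:sep}, on the integers $m$ prime to $M$
the function $f_1(m)$ is a linear combination of finitely many functions $a(l'm)$ with $l'\mid M^\infty$.
Let $N$ be divisible by $6M$, by the levels of the newforms found in Step~1,
and by all primes below $C_1^{100}$.
For these newforms and for $(m,N)=1$, Proposition~\ref{prop:decay} gives
$\|\phi_{j,l'm}^h\|\le m^{-99/100}\|\phi_{j,l'}^h\|$. Therefore
\begin{equation}\label{eq:small}
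 f_1(m)\ll m^{-49/50}\qquad\text{for }(m,N)=1.
\end{equation}

\medskip
\emph{Step 3. The bound~\eqref{eq:small} is incompatible with the functional equation.}

This is a variant of the lower bound for the abscissa of absolute convergence in~\cite{KP}.
Put $Z(s)=\zeta(2s+2)Z_1(s)$.
Choose $\frac1{50}<\eta<\frac18$ such that no $Z_{1,p}$ with $p\mid N$ has a pole on $\re s=\eta$.
On this line each of these factors is an absolutely convergent Laurent series in $p^{-s}$.
By~\eqref{eq:small} we can thus write
\[
 Z(\eta-it)=\sum_{v\in\Q_{>0}}z(v)v^{it},\qquad\sum_v|z(v)|<\infty.
\]
The functional equation and Stirling's formula give, for $t\to\infty$ and a constant $c$,
\[
 Z(-\eta+it)=c\,t^{4\eta}\exp\bigl(-4it(\log(t/2\pi)-1)\bigr)\bigl(1+O(t^{-1})\bigr)Z(\eta-it).
\]
The second derivative test applies to each term, uniformly in $v$, and yields
\[
 \int_T^{2T}Z(-\eta+it)\,dt\ll T^{4\eta+1/2}.
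\]
On a line $\re s=\sigma_0$ of absolute convergence we have $\int_T^{2T}Z(\sigma_0+it)\,dt=T+O(1)$.
By the Phragm\'en--Lindel\"of principle, $Z(s)\ll t^{4\eta}$ between the two lines for large $t$.
So the two integrals differ by $O(T^{4\eta})$.
Since $4\eta+\frac12<1$, this is a contradiction. Theorem~\ref{thm:two} is proved.

\subsection{Proof of Corollary~\ref{cor:two}}
By~\cite[Theorem 2]{KS}, the series of two cusp forms is a linear combination of spinor zeta functions
if one of the forms lies in the Maass space.
Hence $D_{F,G}-D_{F',G'}$ is such a combination, and the first assertion follows from Theorem~\ref{thm:two}.
The second follows because $D_{F',F'}=0$ only if $F'=0$.

\section{Mean values of the Petersson norms}\label{sec:mean}

From now on $n\ge2$ is arbitrary.

\subsection{Definition of a multiplicative function $\sing_F$}
Let $F\in S_k(\Gamma_n)$ be a Hecke eigenform.
For $r\ge1$ let $\Phi_F(r)$ be its eigenvalue under the \emph{average} over the cosets in
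\[
 \Gamma_n\diag(r,1_{n-1},r^{-1},1_{n-1})\Gamma_n.
\]
The function $\Phi_F$ is real and multiplicative, and $\Phi_F(p^r)$ is a value of the zonal spherical function
of the local component of $F$ at $p$.
This component is unitary and non-trivial, and $\Sp_n(\Z_p)$ is a maximal subgroup of $\Sp_n(\Q_p)$.
Hence $\Phi_F(p)<1$. We define a multiplicative function by
\begin{equation}\label{eq:sing}
 \sing_F(p^j):=\frac1{1-\Phi_F(p)}\sum_{r=0}^jp^r\bigl(\Phi_F(p^r)-\Phi_F(p^{r+1})\bigr).
\end{equation}

\subsection{The series $R_{l,M}$}
Let $F=\sum_jF_j$ be a sum of non-zero, mutually orthogonal Hecke eigenforms in $S_k(\Gamma_n)$.
For $M>1$ and $l\mid M^\infty$ we put
\[
 R_{l,M}(s):=\sum_{(m,M)=1}a_{F,F}(lm)m^{-s}.
\]

\begin{prop}\label{prop:mean}
The function
\[
 \Omega_{l,M}(s):=(s-1)\Gamma(s+n-1)\Gamma(s+k-1)\zeta^M(2s+2n-2)R_{l,M}(s)
\]
is entire, and
\begin{equation}\label{eq:growth}
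 \log|\Omega_{l,M}(s)|\le2|\re s|\log(2+|s|)+O(1+|s|).
\end{equation}
There are numbers $\kappa_j>0$, depending on $M$ but not on $l$, such that
\[
 \Res_{s=1}R_{l,M}(s)=\sum_j\kappa_j\,\sing_{F_j}(l).
\]
\end{prop}
\begin{proof}
Put $N=lM$ and $\sigma=s+n-1$.
The integers $lm$ with $(m,M)=1$ are those whose greatest common divisor with $N$ is $l$.
We write the characteristic function of this set as
\[
 m'\longmapsto\sum_{\alpha\in N^{-1}\Z/\Z}c_\alpha e^{2\pi im'\alpha}.
\]
Here $c_\alpha$ depends only on the denominator $\den\alpha$.

For $x\in\Z^{2n}$ let $\mathbf n_x(\alpha)$ be the transvection $y\mapsto y+\alpha\{y,x\}x$.
Thus $\mathbf n_e(\alpha)$ is the translation $\omega\mapsto\omega+\alpha$.
If the entries of $x$ have no common prime factor with $M$, we put
\[
 \Psi_x(g):=\sum_\alpha c_\alpha F^\sharp(\mathbf n_x(\alpha)g)\overline{F^\sharp(g)},
\]
and otherwise we put $\Psi_x=0$. These functions have three properties.
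\begin{itemize}
\item $\Psi_x(\gamma g)=\Psi_{x\gamma}(g)$ for $\gamma\in\Gamma_n$,
since $\gamma^{-1}\mathbf n_x(\alpha)\gamma=\mathbf n_{x\gamma}(\alpha)$.
\item $\Psi_{bx}=\Psi_x$ for $(b,M)=1$, since $\mathbf n_{bx}(\alpha)=\mathbf n_x(b^2\alpha)$.
\item $\Psi_x$ depends only on $x$ modulo $N^2$,
since $\mathbf n_{x'}(\alpha)\mathbf n_x(-\alpha)$ is integral if $x'\equiv x\pmod{N^2}$.
\end{itemize}
By the first two properties and~\eqref{eq:unfold}, for $\re s>1$,
\begin{align*}
 I(s)&:=\pi^{-\sigma}\Gamma(\sigma)\int_{\Gamma_n\backslash\Sp_n(\R)}\sum_{x\ne0}\Psi_x(g)|xg|^{-2\sigma}\,dg\\
 &\phantom{:}=c_{n,k}\,\pi^{-\sigma}(4\pi l)^{-s}\,\frac{\Omega_{l,M}(s)}{s-1}.
\end{align*}
Let $\mathcal F$ be a fundamental domain contained in a Siegel set. By the third property,
\[
 I(s)=\sum_\xi\int_{\mathcal F}\Psi_\xi(g)E_\xi(g,\sigma)\,dg,\qquad
 E_\xi(g,\sigma):=\pi^{-\sigma}\Gamma(\sigma)\sum_{x\equiv\xi}|xg|^{-2\sigma},
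\]
where $\xi$ runs over the primitive vectors modulo $N^2$. Poisson summation gives
\[
 E_\xi(g,\sigma)=\frac{N^{-4n}}{\sigma-n}
 +\int_1^\infty\bigl(\theta_\xi(g,y)y^{\sigma}+\theta_\xi^*(g,y)y^{n-\sigma}\bigr)\frac{dy}y,
\]
where $\theta_\xi$ and $\theta_\xi^*$ are theta series without constant term.
Both are bounded by $\sum_{0\ne x\in\Z^{2n}}\exp(-\pi y|x|^2N^{-4}\|g\|^{-2})$,
where $\|g\|=\|g^{-1}\|$ is the operator norm.
With $v=|\re\sigma|+n+1$, the last integral is therefore $\ll\Gamma(v)(N^2\|g\|)^{2v}$.

On $\mathcal F$ we have $\Psi_\xi(g)\ll\exp(-c\|g\|^2)$ for some $c>0$, because $F$ is a cusp form.
The maximum of $\|g\|^{2v}\exp(-c\|g\|^2)$ is at most $(v/c)^v$.
So $I(s)$ is a constant multiple of $1/(s-1)$ plus an entire function which is at most $\exp(2v\log v+O(v))$.
This proves the first assertion.

The group $\Gamma_n$ is transitive on the vectors $\xi$,
and $\mathbf n_e(\alpha)$ lies in the double coset which defines $\Phi_F(\den\alpha)$.
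Hence the average of $F_j^\sharp(\mathbf n_\xi(\alpha)g)$ over $\xi$ is $\Phi_{F_j}(\den\alpha)F_j^\sharp(g)$.
By orthogonality,
\[
 \Res_{s=1}I(s)=\prod_{p\mid M}(1-p^{-2n})\sum_j\Bigl(\int_{\mathcal F}|F_j^\sharp|^2\Bigr)
 \sum_\alpha c_\alpha\Phi_{F_j}(\den\alpha).
\]
The sum over $\alpha$ is a product over $p\mid M$.
Let $p^b$ be the exact power of $p$ dividing $l$, let $\Phi=\Phi_{F_j}$, and let $\varphi$ be Euler's function.
The factor at $p$ is
\[
 p^{-b}\sum_{r=0}^b\varphi(p^r)\Phi(p^r)-p^{-b-1}\sum_{r=0}^{b+1}\varphi(p^r)\Phi(p^r)
 =p^{-b}(1-p^{-1})(1-\Phi(p))\,\sing_{F_j}(p^b).
\]
The product of the numbers $p^{-b}$ cancels the factor $l^{-s}$ of $I(s)$ at $s=1$.
This proves the second assertion.
\end{proof}

\section{Characterization of the Ikeda lifts}\label{sec:ikeda}

\subsection{The Euler product of $\sing_F$}
Let $F$ be a Hecke eigenform, and let $1,z_1^{\pm1},\dots,z_n^{\pm1}$ be the parameters of $L(s,F,\mathrm{st})$ at $p$.
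We put $t=p^{-1}$ and
\[
 \Delta(Y):=\prod_{z}\frac{1-tzY}{1-zY},\qquad
 \Xi(Y):=\frac{(1-tY)(1+Y)}{1-tY^2},
\]
where $z$ runs over the $2n$ numbers $z_i^{\pm1}$. We also put
\[
 \mathcal G(Y):=\sum_{r\ge0}\Phi_F(p^r)p^{nr}Y^r.
\]

\begin{lemma}\label{lem:mac}
We have $(1-t^{2n})\mathcal G=(\Delta-t^n)\,\Xi+t^n-t^{2n}$.
\end{lemma}
\begin{proof}
The coefficients on both sides are Laurent polynomials in the $z_i$, so we may take the $z_i$ generic.
We use Macdonald's formula~\cite{Ma} for the zonal spherical function,
and sum first over the Weyl group of $\Sp_{n-1}$.
The quotient of the Poincar\'e polynomials of the two Weyl groups is $(1-t^{2n})/(1-t)$.
Thus, for $r\ge0$,
\[
 (1-t^{2n})p^{nr}\Phi_F(p^r)=(1-t)\sum_yy^r\,\frac{1-t/y}{1-1/y}\prod_{z\ne y^{\pm1}}\frac{1-tz/y}{1-z/y},
\]
where $y$ and $z$ run over the $z_i^{\pm1}$.
The coefficient of $y^r$ on the right is the value of $(1-yY)\Delta(Y)\Xi(Y)$ at $Y=1/y$.

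At $Y=\pm t^{-1/2}$ we have $\Delta(Y)=t^n$.
So the only poles of $(\Delta-t^n)\Xi$ are the points $1/y$,
and there it has the same polar parts as $(1-t^{2n})\mathcal G$.
At infinity the first function takes the value $t^{2n}-t^n$ and the second vanishes.
\end{proof}

\begin{prop}\label{prop:factor}
Assume $d(F)\ge5$, and let $M\ge1$. Then, for large $\re s$,
\[
 \zeta^M(2s+2n-2)\sum_{(m,M)=1}\frac{\sing_F(m)}{m^s}
 =\zeta^M(s)\prod_iL^M\Bigl(s+n-\frac{b_i+1}2,\pi_i\Bigr)\cdot\mathcal U(s),
\]
where $\mathcal U(s)$ is holomorphic on $\re s>1-n$.
\end{prop}
\begin{proof}
Put $d=d(F)$ and $Y=p^{1-n-s}$, so that $\re s>1-n$ means $|Y|<1$. By~\eqref{eq:sing},
\begin{equation}\label{eq:H}
 \sum_{j\ge0}\sing_F(p^j)p^{-js}=\frac1{1-p^{-s}}\,\frac{\mathcal H(Y)}{\mathcal H(0)},\qquad
 \mathcal H(Y):=\mathcal G(Y)-t^n\,\frac{\mathcal G(Y)-1}Y.
\end{equation}
Let $\beta$ run over the Satake parameters of $\pi_i$ at $p$, and put
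\[
 Q(Y):=\prod_{i,\beta}(1-\beta p^{(b_i-1)/2}Y),\qquad P(Y):=\prod_{i,\beta}(1-\beta p^{-(b_i+1)/2}Y).
\]
By~\eqref{eq:arthur} the product $\Delta(Y)(1-tY)/(1-Y)$ telescopes to $P/Q$.
Lemma~\ref{lem:mac} then gives
\begin{equation}\label{eq:QG}
 (1-t^{2n})Q\mathcal G=P\,\frac{1-Y^2}{1-tY^2}+t^nQ\,(1-t^n-\Xi).
\end{equation}
In particular $Q\mathcal G$ and $Q\mathcal H$ are holomorphic on $|Y|\le1$.

The $d$ numbers $\beta$ are stable under inversion and $d$ is odd.
So at most $(d-1)/2$ of them have absolute value greater than $1$.
For $|Y|\le1$ we get
\[
 t^n|Q(Y)|\le2^d\,p^{-n}\,p^{(2n+1-d)/2}\,p^{(1/2-\epsilon)(d-1)/2}\le2^dp^{-1-2\epsilon},
\]
because $d\ge5$. Also $P(Y)=1+O(p^{-1/2})$.
Hence~\eqref{eq:QG} shows that $Q\mathcal G=P(1-Y^2)/(1-tY^2)+O(p^{-1-2\epsilon})$ on $|Y|\le1$.
The function $t^n(Q\mathcal G-Q)/Y$ is $O(p^{-1-2\epsilon})$ on $|Y|=1$,
and so on $|Y|\le1$ by the maximum principle. Therefore
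\[
 Q\mathcal H=P\,\frac{1-Y^2}{1-tY^2}+O(p^{-1-2\epsilon}),\qquad\mathcal H(0)=1+O(p^{-1-2\epsilon}).
\]

By~\eqref{eq:H}, the identity of the proposition holds with $\mathcal U=\prod_{p\nmid M}\mathcal U_p$ and
\[
 \mathcal U_p=\frac{Q(Y)\mathcal H(Y)}{(1-Y^2)\mathcal H(0)}.
\]
Each $\mathcal U_p$ is holomorphic on $\re s>1-n$.
On compact subsets of this half-plane, and for large $p$,
\[
 \mathcal U_p=\frac{P(Y)}{1-tY^2}\bigl(1+O(p^{-1-2\epsilon})\bigr).
\]
The product of the factors $P(Y)/(1-tY^2)$ is
\[
 \zeta^M(2s+2n-1)\prod_iL^M\Bigl(s+n+\frac{b_i-1}2,\pi_i\Bigr)^{-1},
\]
which converges absolutely for $\re s>1-n$. So $\mathcal U$ is holomorphic there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{ss:general}
Write $F=\sum_jF_j$ as in Section~\ref{sec:mean},
and suppose that $a_{F,F}=\sum_ic_if_i$ with multiplicative functions $f_i$.
It suffices to prove $d(F_1)=3$.

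We apply Lemma~\ref{lem:sep} with $l=1$ to the list of all $\sing_{F_j}$ and all $f_i$,
with $\sing_{F_1}$ in the first place. We obtain $M$ and $u$ such that
\[
 \sum_qu(q)R_{q,M}(s)=c\sum_{(m,M)=1}\sing_{F_1}(m)m^{-s},\qquad c:=\sum_{f_i\sim\sing_{F_1}}c_i.
\]
By Proposition~\ref{prop:mean}, the residue of the left side at $s=1$ is the sum of the $\kappa_j$
over all $j$ with $\sing_{F_j}\sim\sing_{F_1}$. This sum is positive.
Hence $c\ne0$. In particular, $\sing_{F_1}\sim f_i$ for some $i$.

The function $\Omega=\sum_qu(q)\Omega_{q,M}$ is entire, is not identically zero, and satisfies~\eqref{eq:growth}.
Let $\mathcal Z(T)$ be the number of its zeros with $|s|\le T$, counted with multiplicity.
The mean value of $|\cos\theta|$ is $2/\pi$, so Jensen's formula gives
\begin{equation}\label{eq:jensen}
 \int_1^T\mathcal Z(y)\,\frac{dy}y\le\frac4\pi T\log T+O(T).
\end{equation}

Assume $d(F_1)\ge5$. We apply Proposition~\ref{prop:factor} to $F_1$.
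On $\re s>1-n$ and away from the real axis, $\Omega$ is a holomorphic function times
\[
 \zeta(s)\prod_iL\Bigl(s+n-\frac{b_i+1}2,\pi_i\Bigr).
\]
All non-trivial zeros of these factors lie in $\re s>1-n$.
By~\eqref{eq:zeros},
\[
 \mathcal Z(T)\ge\frac{1+d(F_1)}\pi T\log T-O(T).
\]
Since $1+d(F_1)\ge6$, this contradicts~\eqref{eq:jensen}.
Hence $d(F_1)=3$, and Theorem~\ref{thm:general} is proved.

\subsection{Proof of Corollary~\ref{cor:ikeda}}
Let $k\ge n+2$, and let $F'\in S_k(\Gamma_n)$ be an eigenform with $d(F')=3$.
If $d_i$ is odd, then $b_i$ is odd, and $0$ is an entry of the infinitesimal character of the self-dual representation $\pi_i$.
Such an index $i$ contributes all integers of absolute value at most $(b_i-1)/2$ to~\eqref{eq:inf}.
The left side of~\eqref{eq:inf} contains $0$ once and does not contain $1$.
So exactly one $d_i$ is odd, and the corresponding $b_i$ is $1$.
This $d_i$ is not $3$, since $2n+1>3$. Therefore
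\[
 L(s,F',\mathrm{st})=\zeta(s)\prod_{j=0}^{n-1}L\Bigl(s+\frac{n-1}2-j,\pi\Bigr)
\]
with a cuspidal representation $\pi$ of $\PGL_2$.
As $\pi$ is symplectic, $n$ is even.
By~\eqref{eq:inf} the infinitesimal character of $\pi$ is $\pm(2k-n-1)/2$.
So $\pi$ is generated by a normalized eigenform $h\in S_{2k-n}(\Gamma_1)$.
By the multiplicity formula for scalar-valued Siegel cusp forms
(\cite[\S8.5]{CL}, completed by~\cite{AMR}),
an eigenform with this standard $L$-function exists only for even $k$, and is then unique up to a constant.
Hence $F'$ is an Ikeda lift of $h$.
Together with Theorem~\ref{thm:general} this proves~(1).

For~(2), the ``if'' part is~\eqref{eq:kk}.
Conversely, let $a_{F,F}$ be a non-zero constant times a multiplicative function $f$.
By what we have shown, $F=\sum F_j$ is an orthogonal sum of Ikeda lifts of eigenforms $h_j$.
In Section~\ref{ss:general} we saw that $\sing_{F_j}\sim f$ for every $j$.
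The same argument applies to $F_j$ alone.
It shows that $\sing_{F_j}$ is equivalent to $a_{F_j,F_j}/a_{F_j,F_j}(1)$,
which is multiplicative by~\eqref{eq:kk}. Thus, for almost all $p$,
\[
 f(p)=1+p^{1-n}+p^{1-k}c_j(p),
\]
where $c_j(p)$ is the $p$-th Fourier coefficient of $h_j$.
So all $h_j$ coincide, and $F$ is an Ikeda lift of this eigenform.

\end{document}
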